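\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Ciphertext-only cryptanalysis of the chaotic filter bank cryptosystem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The filter bank cryptosystem of Ling, Ho and Tam is known to fall to a known-plaintext attack. We prove that, for integer-valued plaintexts, the ciphertext alone reveals the message and the key, except for a fraction of the keys that vanishes as the precision grows. At high precision, three ciphertext pairs and polynomial time are enough. If only a fixed fraction of the $L$ bits of the arithmetic lies below the quantization step of the plaintext, a bounded number of pairs and time $2^{\eta L}$ are enough, for any fixed $\eta>0$. Both results hold for every perfect-reconstruction FIR filter bank and use no statistical model of the plaintext.
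\end{abstract}

\section{Introduction}

Many chaos-based ciphers have been broken by estimating the parameters of the underlying map \cite{AL,AAF}. Such an estimate needs a view of the orbit. The attacker usually obtains it from a known plaintext, or from a ciphertext in which the orbit is plainly visible. When an unknown signal is added to the orbit, neither is available.

The cipher of Ling, Ho and Tam \cite{LHT} is of this last kind. Analysis filters $h_0,h_1$ and gains $K_0,K_1$, all public, split the plaintext $x$ into the subbands
\begin{equation}
t_i[n]=K_i\sum_m x[m]h_i[2n-m],\qquad i=0,1.
\end{equation}
Two logistic orbits, $s_i[n+1]=\lambda_is_i[n](1-s_i[n])$ with $s_i[0]=\sigma_i$, then produce the ciphertext pairs
\begin{equation}
v_0[n]=t_0[n]+t_1[n]+s_0[n],\qquad v_1[n]=t_1[n]-v_0[n]-s_1[n].
\end{equation}
The key $\kappa=(\lambda_0,\sigma_0,\lambda_1,\sigma_1)$ lies in the unit cube $\mathcal K=((3,4)\times(0,1))^2$. The receiver removes the orbits and applies synthesis filters $f_0,f_1$.

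Arroyo, Li, Li and Alvarez \cite{ALLA} observed that periodic windows give weak keys. They also showed that a known plaintext exposes the orbits, so that two consecutive states give $\lambda_i$ up to rounding error. To our knowledge, this remains the strongest published attack on the scheme.

Here the known plaintext is dispensed with. An integer plaintext hides the leading digits of the orbits but not their trailing digits, and we recover the key from the latter. The closest problem in the literature is the prediction of truncated nonlinear congruential generators \cite{BGGS,BVZ}. Those attacks work over residue rings and need a sufficiently large share of each output. Our main attack works over the reals, and any fixed share is enough for it.

Several of our tools are borrowed. Linearization followed by lattice reduction is standard \cite{BGGS}, and unwrapping by prediction is used in modulo sampling \cite{RO}. Cutting a manifold into Taylor patches and reducing one lattice per patch is the method of Elkies \cite{Elkies}, who also explains why its running time is hard to prove. We control these lattices by the nondivergence theorem of Kleinbock and Margulis \cite{KM}, which Beresnevich \cite{Ber} applied to rational points near manifolds. The separation of large and small gradients in our last proof follows \cite{BKM}.

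The next section describes what the ciphertext leaks. Section~\ref{sec:high} gives the polynomial-time attack. Section~\ref{sec:low} gives the main result, the attack at low precision, and shows that its precision requirement is sharp in the exponent. Section~\ref{sec:end} concludes.

\section{Leakage of the masking sequences}\label{sec:leak}

The filters are real and of finite length. After shifting them, we may assume that $h_i$ is supported in $[0,\ell]$, that $f_i$ is supported in $[-\ell,\ell]$, and that reconstruction has no delay. Write
\[
(H_ix)[n]=\sum_m x[m]h_i[2n-m],\qquad (G_iw)[m]=\sum_n w[n]f_i[m-2n].
\]
Perfect reconstruction means $G_0H_0+G_1H_1=I$. In polyphase form this is an identity between $2\times2$ matrices over a commutative ring, so the factors can be exchanged:
\begin{equation}\label{eq:HG}
H_iG_i=I,\qquad H_iG_j=0\quad(i\ne j).
\end{equation}
The plaintext is an arbitrary integer sequence with $x[m]=0$ for $m<0$. The subbands, masks and ciphertext vanish for $n<0$. The key is uniform in $\mathcal K$. We write $S_n(\lambda,\sigma)$ for the $n$th logistic iterate, viewed as a polynomial, so that $s_i[n]=S_n(\lambda_i,\sigma_i)$.

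Put
\[
y_0=v_0,\quad y_1=-v_0-v_1,\qquad u_0=t_0+t_1,\quad u_1=-t_1,\qquad \tilde s_i=y_i-u_i.
\]
Here $v_i$ is the transmitted signal and $t_i$ is the exact subband. Thus $y_i$ is known, $u_i$ is a known linear function of $x$, and $\tilde s_i=s_i$ in exact arithmetic. We say that the implementation has \emph{precision} $\eps$ if
\begin{equation}\label{eq:eps}
|\tilde s_i[0]-\sigma_i|\le\eps,\qquad |\tilde s_i[n+1]-\varphi_{\lambda_i}(\tilde s_i[n])|\le\eps,
\end{equation}
where $\varphi_\lambda(s)=\lambda\max\{s(1-s),0\}$. The errors are otherwise arbitrary, and they include the rounding of the key. For $L$-bit fixed-point or floating-point arithmetic with bounded $K_ix[m]$, one has $\eps=O(2^{-L})$. Since $\varphi_\lambda$ is 4-Lipschitz, $|\tilde s_i[n]-s_i[n]|\le4^{n+1}\eps$.

Below, $|\cdot|$ is the Euclidean norm and $M$ is a large parameter. Implied constants depend only on the filters and, in Section~\ref{sec:low}, on the parameters $c$ and $\eta$.

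Running the decryption with both masks set to zero yields
\begin{equation}\label{eq:z}
z=x+K_0^{-1}G_0(\tilde s_0+\tilde s_1)-K_1^{-1}G_1\tilde s_1 .
\end{equation}
Hence $z$ modulo $1$ depends only on the masks. Our first proposition says that a good estimate of the first two states is enough to remove the masks from the whole message.

\begin{proposition}\label{prop:track}
There is $\mu>0$, depending only on the filters, with the following property. Let $M\ge1$, $|K_i|\ge1/M$, $\sigma_i(1-\sigma_i)\ge\tau$ and $\eps\le\Delta\le\mu\tau/M$. Given the ciphertext and estimates of $\tilde s_i[0],\tilde s_i[1]$ with error at most $\Delta$, for $i=0,1$, one can compute the whole plaintext exactly, with $O(1)$ arithmetic operations per sample.
\end{proposition}

\begin{proof}
Take $\mu\le1/4$, let $\hat s[0],\hat s[1]$ be the estimates for one map, and put $p=\hat s[0](1-\hat s[0])$. Then $p\ge\tau-2\Delta\ge\tau/2$, and $|\hat s[1]-\lambda p|\le6\Delta$ by \eqref{eq:eps}. So $\hat s[1]/p$, clipped to $[3,4]$, is within $12\Delta/\tau$ of $\lambda$.

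Suppose that $\tilde s_i[0],\dots,\tilde s_i[n]$ are known within $\Delta$. Iterating with the estimated parameters predicts the next $\ell+1$ values within $O(\Delta/\tau)$. For $m\le2n+2$, the mask term of $z[m]$ in \eqref{eq:z} is then known within $O(M\Delta/\tau)$, which is below $1/2$ if $\mu$ is small. Rounding gives these $x[m]$ exactly. They determine $t_i$, and hence $\tilde s_i$, exactly up to index $n+1$. The claim follows by induction.
\end{proof}

We say that an attack \emph{succeeds} if it supplies such estimates. The attacker then knows the plaintext, and the computation of \cite{ALLA} gives $\sigma_i$ within $\eps$ and $\lambda_i$ within $2\eps/\tau$. The condition on $\sigma_0,\sigma_1$ fails with probability at most $8\tau$.

An obvious attack is to guess $x[0],x[1],x[2]$, which fix the first two states. This takes $2^{24}$ trials for 8-bit data, but its cost is exponential in the sample length, and a wrong guess still has to be recognized. The attacks below deal with both problems.

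Eliminating $\lambda$ shows that three consecutive states are a zero of
\begin{equation}
P(w_0,w_1,w_2)=w_2w_0(1-w_0)-w_1^2(1-w_1).
\end{equation}
For small $\eps$, the errors in the first three states are at most $\eps$, $5\eps$ and $21\eps$. Bounding the partial derivatives of $P$ on $[0,1]^3$ gives
\begin{equation}\label{eq:Ptrue}
|P(\tilde s_i[0],\tilde s_i[1],\tilde s_i[2])|\le20\eps .
\end{equation}
The next proposition will show that wrong candidates rarely satisfy this inequality.

\begin{proposition}\label{prop:small}
Let $Q(w)=\nabla P(w)\cdot\delta+A(w)$, where $\delta\in\R^3\setminus\{0\}$ and $A$ is any affine function. For $(\lambda,\sigma)$ uniform in $(3,4)\times(0,1)$,
\[
\Pr\bigl(|Q(S_0,S_1,S_2)|\le\xi\bigr)=O\bigl((\xi/|\delta|)^{1/8}\bigr),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
The quadratic part of $Q$ is $-2\delta_0w_0w_2+3\delta_1w_1^2-\delta_2w_0^2$. The polynomials $1,S_0,S_0^2,S_1,S_1^2,S_2,S_0S_2$ have the distinct leading monomials
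\[
1,\quad\sigma,\quad\sigma^2,\quad\lambda\sigma^2,\quad\lambda^2\sigma^4,\quad\lambda^3\sigma^4,\quad\lambda^3\sigma^5,
\]
so they are linearly independent. By the equivalence of norms on their span, $q=Q(S_0,S_1,S_2)$ has supremum at least a constant times $|\delta|$ on the square. Its degree is at most 8.

The Brudnyi--Ganzburg inequality \cite{BG} states that $\sup_V|q|\le(4n\,\mathrm{vol}\,V/\mathrm{vol}\,E)^d\sup_E|q|$ for a polynomial $q$ of degree at most $d$, a convex body $V\subset\R^n$ and a measurable set $E\subset V$. Apply it to $E=\{|q|\le\xi\}$.
\end{proof}

\section{Ciphertext-only attack at high precision}\label{sec:high}

The cipher was specified over the real numbers, so we first let the precision be as high as needed. Assume that $|x[m]|\le M$ for $0\le m\le4$, that $1/M\le|K_i|\le M$, and that the precision is $\eps=M^{-471}$ or better. We have not tried to optimize this exponent.

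Each map is attacked separately, so we drop the index $i$. Let $y,\tilde s,s\in\R^3$ collect the samples $n=0,1,2$, and let $x=(x[0],\dots,x[4])$. Then $y=\tilde s+u(x)$ for a known linear map $u$ with coefficients $O(M)$. The three components of $u(X)$ involve only $X_0$, only $X_0,X_1,X_2$, and only $X_0,\dots,X_4$, respectively. Therefore
\[
R(X)=P(y-u(X))=R_0+\sum_{\alpha\in\mathcal I}R_\alpha X^\alpha .
\]
Here $\mathcal I$ indexes the nonconstant monomials that divide $X_0^2X_3$, $X_0^2X_4$ or a cubic monomial in $X_0,X_1,X_2$. There are 25 of them, and their degrees $\|\alpha\|$ add up to 57.

The attacker looks for an integer vector $(b_\alpha)$ that makes
\begin{equation}\label{eq:cvp}
\sum_{\alpha\in\mathcal I}\bigl(b_\alpha/M^{\|\alpha\|}\bigr)^2+\eps^{-2}\Bigl(R_0+\sum_{\alpha\in\mathcal I}R_\alpha b_\alpha\Bigr)^2
\end{equation}
small. This is a closest vector problem of rank 25, which Babai's algorithm \cite{Babai} solves within a constant factor. The output is $\hat s=y-u(b')$, where $b'$ lists the five entries $b_\alpha$ of degree one.

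\begin{theorem}\label{thm:high}
Under these assumptions, the attack reads three ciphertext pairs and runs in time polynomial in $\log M$. It succeeds for all keys outside a set of measure $O(1/M)$. This set depends neither on the plaintext nor on the rounding errors.
\end{theorem}

\begin{proof}
It is enough to know the $R_\alpha$ and $R_0$ to $O(\log M)$ bits, which gives the running time. By \eqref{eq:Ptrue}, the choice $b_\alpha=x^\alpha$ makes \eqref{eq:cvp} of size $O(1)$. The vector found therefore has $b_\alpha=O(M^{\|\alpha\|})$ and $R_0+\sum R_\alpha b_\alpha=O(\eps)$.

Define a linear functional $\mathcal L$ by $\mathcal L(1)=0$ and $\mathcal L(X^\alpha)=b_\alpha-x^\alpha$. Then $\mathcal L(R)=O(\eps)$. Put $Z=x-X$. The numbers $n_\alpha=\mathcal L(Z^\alpha)$, $\alpha\in\mathcal I$, are integers of size $O(M^{\|\alpha\|})$. So the vector $\mathbf n=(n_\alpha)$ lies in a fixed set of $O(M^{57})$ elements.

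Let $Q_{\mathbf n}(w)=\mathcal L\bigl(P(w+u(Z))\bigr)$. This polynomial in $w$ depends only on $\mathbf n$ and $u$. Since $P$ is cubic, Taylor's formula gives
\[
Q_{\mathbf n}(w)=\nabla P(w)\cdot\delta+A(w),\qquad \delta=u(x-b')=\hat s-\tilde s,
\]
with $A$ affine. The vector $\delta$ is determined by the degree-one entries of $\mathbf n$, and the nonconstant coefficients of $Q_{\mathbf n}$ are $O(M^4)$.

As $R(X)=P(\tilde s+u(Z))$, we have $Q_{\mathbf n}(\tilde s)=\mathcal L(R)=O(\eps)$. Hence $Q_{\mathbf n}(s)=O(M^4\eps)$. For a fixed $\mathbf n$ with $|\delta|>M^{-3}$, Proposition~\ref{prop:small} bounds the probability of this by $O((M^7\eps)^{1/8})=O(M^{-58})$. The union over all such $\mathbf n$ has measure $O(1/M)$.

For all other keys, $|\hat s-\tilde s|\le M^{-3}$ for both maps. Proposition~\ref{prop:track} then applies with $\Delta=M^{-3}$ and $\tau=1/M$.
\end{proof}

Two pairs are not enough in general, even in exact arithmetic. The map $(\lambda,\sigma)\mapsto(S_0,S_1)$ is a diffeomorphism onto an open set. Fix a key and let the gains be small. Changing by one unit a plaintext sample that affects the first two pairs can then be compensated exactly by passing to another key.

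\section{Ciphertext-only attack at low precision}\label{sec:low}

A designer might answer Theorem~\ref{thm:high} by keeping few digits below the quantization step of the plaintext, which has size about $|K_i|$ in the subbands. We now allow this. Fix $0<c\le1$ and $0<\eta\le c/32$, and assume only that
\begin{equation}\label{eq:margin}
\eps=M^{-1-c},\qquad |K_0|,|K_1|\ge1/M .
\end{equation}
No bound on the plaintext is assumed. Put
\[
\nu=\lceil8/\eta\rceil,\quad D=\tfrac32\nu(\nu+3),\quad j_0=\lceil9D/c\rceil,\quad N=(\nu+j_0+1)^2,
\]
and let $r=M^{-\eta/4}$ and $\theta=M^{-c/4}$. Let $\mathcal U$ be a fixed ball containing every point within distance 1 of $\mathcal K$.

We restrict $x$, $z$ and the outputs of $G_0,G_1$ to the window $W=\{-\ell,\dots,2N-2\}$, and write $k$ for its size. The first $N+\ell$ ciphertext pairs determine $z$ on $W$. By \eqref{eq:z},
\begin{equation}\label{eq:zF}
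z=x+F(\kappa)+O(M^{-c}),\qquad F(\kappa)=K_0^{-1}G_0(s_0+s_1)-K_1^{-1}G_1s_1,
\end{equation}
where $F:\R^4\to\R^k$ is a polynomial map of bounded degree.

Let $J(\kappa)$ be the $k\times D$ matrix with columns $G_0\partial^\alpha s_0$, $G_0\partial^\alpha s_1$ and $G_1\partial^\alpha s_1$. Here $\partial^\alpha s_i$ runs over the partial derivatives of orders $1,\dots,\nu$ with respect to $(\lambda_i,\sigma_i)$. The matrix $J$ does not depend on the gains. Since $Mr^{\nu+1}\le M^{-c}$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
F(\kappa)-F(\kappa')=J(\kappa')\beta+O(M^{-c}),\qquad|\beta|=O(M),
\end{equation}
for some $\beta\in\R^D$, whenever $\kappa\in\mathcal K$ and $|\kappa-\kappa'|\le r$.

The attacker shifts the grid $r\Z^4$ by a uniform random vector. For each of the $O(M^\eta)$ grid points $\kappa'$ within distance $r$ of $\mathcal K$, the following steps are carried out.
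\begin{enumerate}
\item Compute an LLL-reduced basis $p_1,\dots,p_k$ of $\Z^k$ for the norm
\[
\|p\|_{\kappa'}^2=M^2|J(\kappa')^{T}p|^2+M^{-2c}|p|^2 .
\]
Discard $\kappa'$ if some $\|p_l\|_{\kappa'}$ exceeds $\theta$.
\item Discard $\kappa'$ unless each $p_l\cdot(z-F(\kappa'))$ is within $\theta$ of an integer $n_l$. Otherwise let $x'\in\Z^k$ be the solution of $p_l\cdot x'=n_l$, $1\le l\le k$.
\item For $i=0,1$, let $\hat s_i\in\R^3$ consist of the samples $n=0,1,2$ of $y_i-u_i(x')$. If $\hat s_i\in[-1,2]^3$ and $|P(\hat s_i)|\le20\eps$ for both $i$, output $\hat s_0,\hat s_1$ and stop.
\end{enumerate}

\begin{theorem}\label{thm:low}
There is $\gamma>0$, depending only on $c$, $\eta$ and the filters, such that under \eqref{eq:margin} the attack succeeds with probability $1-O(M^{-\gamma})$ over the key and the shift. The exceptional event depends neither on the plaintext nor on the rounding errors. The attack reads $N+\ell$ ciphertext pairs, where $N=O(\eta^{-4}c^{-2})$. Its running time is $M^\eta$ times a polynomial in $\log M$ and the length of the input.
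\end{theorem}

When $\eps$ is of order $2^{-L}$, we have $M^\eta=O(2^{\eta L})$, and $\eta$ is as small as we please.

The proof needs two propositions. The first says that the logistic iterates satisfy no common linear differential equation. Its proof uses the expansion behind the Koenigs linearization at the fixed point $0$.

\begin{proposition}\label{prop:pde}
Let $\mathcal P$ be a nonzero linear differential operator in $(\lambda,\sigma)$, of order at most $T$, with polynomial coefficients. Then $\mathcal PS_n\ne0$ for some $n<(T+1)^2$.
\end{proposition}

\begin{proof}
Let $a_d(n)$ be the coefficient of $\sigma^d$ in $S_n$. Then $a_0(n)=0$, $a_1(n)=\lambda^n$ and
\[
a_d(n+1)-\lambda a_d(n)=-\lambda\sum_{e=1}^{d-1}a_e(n)a_{d-e}(n).
\]
Induction on $d$ shows that, for $\lambda>1$,
\[
a_d(n)=\sum_{m=1}^d\psi_{dm}(\lambda)\lambda^{mn}
\]
with smooth functions $\psi_{dm}$ independent of $n$. The top coefficients $\psi_d=\psi_{dd}$ satisfy $\psi_1=1$ and
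\[
(\lambda^{d-1}-1)\psi_d=-\sum_{e=1}^{d-1}\psi_e\psi_{d-e}\qquad(d\ge2).
\]
Hence $(-1)^{d-1}\psi_d>0$.

Put $E_\lambda=\lambda\partial_\lambda$ and $E_\sigma=\sigma\partial_\sigma$. Multiplying $\mathcal P$ on the left by suitable integer powers of $\lambda$ and $\sigma$, we may assume that
\[
\mathcal P=\sum_{i+j\le T}\pi_{ij}(\lambda,\sigma)E_\lambda^iE_\sigma^j,
\]
where the $\pi_{ij}$ are polynomials and the $\pi_{ij}(\lambda,0)$ are not all zero. Let $i^*$ be the largest $i$ for which some $\pi_{ij}(\lambda,0)$ is nonzero.

We have $E_\lambda(\psi\lambda^{mn})=\lambda^{mn}(E_\lambda+mn)\psi$. So the coefficient of $\sigma^d$ in $\mathcal PS_n$ has the form $\sum_{m=1}^d\lambda^{mn}q_m(n)$, where each $q_m$ is a polynomial in $n$ of degree at most $T$, and
\[
q_d(n)=\sum_{i,j}\pi_{ij}(\lambda,0)\,d^j(E_\lambda+dn)^i\psi_d .
\]
Suppose that $\mathcal PS_n=0$ for all $n<(T+1)^2$. Fix $\lambda>1$ and $1\le d\le T+1$. The sequence $\sum_m\lambda^{mn}q_m(n)$ obeys a linear recurrence of order $d(T+1)\le(T+1)^2$, so it vanishes for all $n$. The numbers $\lambda^m$ are distinct, and therefore $q_d=0$. The coefficient of $n^{i^*}$ in $q_d$ gives
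\[
d^{\,i^*}\psi_d\sum_{j\le T}\pi_{i^*j}(\lambda,0)\,d^j=0 .
\]
This holds for $T+1$ values of $d$, and $\psi_d\neq0$. Hence every $\pi_{i^*j}(\lambda,0)$ vanishes for all $\lambda>1$, contrary to the choice of $i^*$.
\end{proof}

Define the convex body
\[
\mathcal B(\kappa')=\{J(\kappa')\beta+e:\ |\beta|\le M,\ |e|\le M^{-c}\}\subset\R^k .
\]
Call $\kappa'$ \emph{good} if $M^{c/2}\mathcal B(\kappa')$ contains no nonzero integer point.

We use the following case of \cite[Theorem~5.2]{KM}; its regularity hypothesis holds for polynomials by \cite[Lemmas~3.1 and~3.2]{BKM}. Let $\Phi:\R^4\to GL_m(\R)$ be a polynomial map and let $0<\rho\le1/m$. Suppose that
\begin{equation}\label{eq:KM}
\sup_{\kappa\in\mathcal U}|\Phi(\kappa)w_1\wedge\dots\wedge\Phi(\kappa)w_j|\ge\rho
\end{equation}
for all $j$ and all linearly independent $w_1,\dots,w_j\in\Z^m$. Then the set of $\kappa\in\mathcal U$ for which $\Phi(\kappa)\Z^m$ has a nonzero vector shorter than $\xi$ has measure at most $C(\xi/\rho)^\chi\,\mathrm{vol}\,\mathcal U$. The constants $C,\chi>0$ depend only on $m$ and the degree of $\Phi$.

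\begin{proposition}\label{prop:good}
The points of $\mathcal U$ that are not good form a set of measure $O(M^{-\gamma_1})$, for some $\gamma_1>0$.
\end{proposition}

\begin{proof}
For $b\in\R^D$ and $a\in\R^k$, define
\[
\Psi(\kappa)(b,a)=a-J(\kappa)b,\qquad \Phi(\kappa)(b,a)=\bigl(M^{-2}b,\ \theta^{-1}a-J(\kappa)b\bigr).
\]

\emph{Step 1: for each subspace $V\subset\R^{D+k}$ of dimension $j<j_0$, the map $\Psi(\kappa)$ is injective on $V$ for some $\kappa\in\mathcal U$.}
Suppose not. Then the polynomial matrix $\Psi|_V$ has rank less than $j$ over the field of rational functions. So there is a nonzero $V$-valued polynomial $(b(\kappa),a(\kappa))$ with $a=Jb$, and necessarily $b\ne0$. All entries of $a$ and $b$ lie in a real vector space $\mathcal V$ of polynomials with $\dim\mathcal V\le j$.

The entries of $b$ are the coefficients of three differential operators $\mathcal P_1,\mathcal P_2,\mathcal P_3$ of order at most $\nu$, not all zero, such that
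\[
a=G_0(\mathcal P_1s_0+\mathcal P_2s_1)+G_1\mathcal P_3s_1\quad\text{on }W.
\]
The samples $0\le n<N$ of $H_0$ and $H_1$ use only entries in $W$. By \eqref{eq:HG}, the polynomials $\mathcal P_1s_0[n]+\mathcal P_2s_1[n]$ and $\mathcal P_3s_1[n]$ therefore lie in $\mathcal V$ for $0\le n<N$.

Choose a nonzero operator $\mathcal P$ among the three. Freeze the two key variables that it does not differentiate, at values that keep it nonzero. If $\mathcal P$ is $\mathcal P_1$ or $\mathcal P_2$, the other summand becomes a real linear combination of entries of $b$. In every case, $\mathcal PS_0,\dots,\mathcal PS_{N-1}$ lie in a space of polynomials in $(\lambda,\sigma)$ of dimension at most $j$.

Some nonzero operator $\mathcal Q=\sum_{l=0}^jq_l(\lambda,\sigma)\partial_\sigma^l$ with polynomial coefficients annihilates this space, since this imposes at most $j$ linear conditions on $j+1$ coefficients. The product $\mathcal Q\mathcal P$ is nonzero, because principal symbols multiply. It has order at most $\nu+j_0$ and annihilates $S_0,\dots,S_{N-1}$. This contradicts Proposition~\ref{prop:pde}.

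\emph{Step 2: \eqref{eq:KM} holds with $\rho$ independent of $M$.}
Let $w_l=(b_l,a_l)$, $1\le l\le j$, be independent integer vectors.

Suppose first that $j<j_0$. The exterior product $\omega$ of the vectors $(b_l,\theta^{-1}a_l)$ has norm at least 1. Projecting on the last $k$ coordinates shows that the left side of \eqref{eq:KM} is at least $\sup_{\kappa\in\mathcal U}|(\bigwedge^j\Psi(\kappa))\omega|$. On the compact set of decomposable unit $j$-vectors, this supremum is continuous, and it is positive by Step~1. So it is bounded below by a positive constant.

Now let $j\ge j_0$. The map $\Phi(\kappa)$ is the shear $(b,a)\mapsto(b,a-\theta J(\kappa)b)$ followed by $\mathrm{diag}(M^{-2}I_D,\theta^{-1}I_k)$. The shear has a bounded inverse for $\kappa\in\mathcal U$. The diagonal map multiplies $j$-dimensional volumes by at least $M^{-2D+c(j-D)/4}$, which is at least 1 by the choice of $j_0$. The bound follows in this case too.

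\emph{Step 3: a point that is not good gives a short lattice vector.}
Let $0\ne a=J(\kappa)\beta+e$ be an integer vector with $|\beta|\le M^{1+c/2}$ and $|e|\le M^{-c/2}=\theta^2$. For each integer $t$ with $0\le t\le1/\theta$, let $b_t$ be an integer vector nearest to $t\beta/\theta$. Then $|b_t|=O(M^2)$, and
\[
\theta^{-1}ta-J(\kappa)b_t=\theta^{-1}te+J(\kappa)(t\beta/\theta-b_t)=O(1).
\]
The points $\Phi(\kappa)(b_t,ta)$ are distinct, there are more than $1/\theta$ of them, and they lie in a ball of radius $O(1)$. Two of them are thus within $O(\theta^{1/(D+k)})$ of each other. The quoted theorem gives the claim with $\gamma_1=c\chi/(4(D+k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
\emph{The attack produces an output.}
Let $\kappa'$ be the grid point nearest to $\kappa$. It equals $\kappa$ plus an independent uniform vector in $[-r/2,r/2]^4$, so its density is at most 1. By Proposition~\ref{prop:good}, it is good with probability $1-O(M^{-\gamma_1})$.

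The support function of $\mathcal B(\kappa')$ lies between $\|\cdot\|_{\kappa'}$ and $\sqrt2\,\|\cdot\|_{\kappa'}$. Mahler's transference theorem \cite[Ch.~VIII]{Cassels} states that the first minimum of a symmetric convex body in $\R^k$, times the last minimum of its polar, is at most $k!$. Every vector of an LLL-reduced basis is at most $2^{(k-1)/2}$ times the last minimum \cite{LLL}. For good $\kappa'$ we therefore have $\|p_l\|_{\kappa'}=O(M^{-c/2})$ for all $l$.

By \eqref{eq:zF} and \eqref{eq:taylor}, the vector $z-F(\kappa')-x$ lies in a bounded multiple of $\mathcal B(\kappa')$. So $p_l\cdot(z-F(\kappa'))=p_l\cdot x+O(M^{-c/2})$. For large $M$, steps 1 and 2 of the attack give $x'=x$, and step 3 accepts it by \eqref{eq:Ptrue}.

\emph{No output is wrong.}
Put $\Delta=M^{-1-c/2}$, and call an output wrong if $|\hat s_i-\tilde s_i|>\Delta$ for some $i$. Fix the shift and a grid point $\kappa'$ that passes step 1. The vectors $p_l$ are now fixed, and so are the polynomials
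\[
g_l(\kappa)=p_l\cdot(F(\kappa)-F(\kappa')),
\]
whose degrees are bounded. Suppose that $\kappa'$ yields a wrong output, and put $a=x'-x$. We have $|p_l|M^{-c}\le\theta$, so \eqref{eq:zF} and step 2 give
\begin{equation}\label{eq:near}
|g_l(\kappa)-p_l\cdot a|\le\theta',\qquad1\le l\le k,
\end{equation}
with $\theta'=O(\theta)$. We bound the measure of the keys for which this can happen, in two cases.

In the first case, some partial derivative of some $g_l$ has modulus at least 1 at $\kappa$. Restrict $g_l$ to a segment of $\mathcal K$ in the corresponding direction. The set where $|g_l'|\ge1$ splits into $O(1)$ intervals on which $g_l'$ is monotone and of constant sign. On each of them, the inverse function has a monotone derivative, whose modulus is at most 1 and has integral at most 1.

We integrate this modulus over the $\theta'$-neighbourhoods of the integers. With at most two exceptions, each neighbourhood contributes at most $2\theta'$ times the integral over the adjacent unit interval on the side where the modulus is larger. The exceptions contribute at most $2\theta'$ each, so the total is at most $6\theta'$. By \eqref{eq:near} and Fubini's theorem, the first case has measure $O(\theta)$.

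In the second case, $|\nabla g_l(\kappa)|\le2$ for every $l$. We use Yomdin's theorem on near-critical values \cite{Yomdin}, \cite[Ch.~1]{YC}: the values that a polynomial takes at those points of a ball of radius $\varrho$ where its gradient has norm at most $\zeta$ can be covered by intervals of length $\zeta\varrho$, whose number depends only on the degree and the dimension. By \eqref{eq:near}, each integer $p_l\cdot a$ then has $O(1)$ possible values. So $a$ belongs to a set of $O(1)$ vectors that does not depend on the key or the plaintext.

Fix such an $a$, and an $i$ for which $\delta=\hat s_i-\tilde s_i$ has norm greater than $\Delta$. The vector $\delta$ consists of the first three samples of $-u_i(a)$, so it is fixed too. Step 3 forces $|\delta|=O(1)$ and $P(s_i+\delta)=O(\eps)$, where $s_i$ stands for the first three exact states. Now $P(s_i)=0$, and $P(w+\delta)-P(w)$ is $\nabla P(w)\cdot\delta$ plus an affine function of $w$. By Proposition~\ref{prop:small}, the second case has measure $O((\eps/\Delta)^{1/8})=O(M^{-c/16})$.

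Summing over the $O(M^\eta)$ grid points, a wrong output is possible only on a set of keys of measure $O(M^{\eta-c/16})=O(M^{-c/32})$. Any other output meets the hypothesis of Proposition~\ref{prop:track} with $\tau=M^{-c/4}$, except on a set of measure at most $8\tau$, because $M\Delta/\tau=M^{-c/4}$ tends to zero. So $\gamma=\min\{\gamma_1,c/32\}$ will do.

\emph{Running time.}
Each grid point costs one lattice reduction in fixed dimension and $O(1)$ further operations. It is enough to keep $O(\log M)$ fractional bits throughout, since all estimates above tolerate constant factors. This includes the shift: if a good point is moved by $O(M^{-3})$, then $\frac12M^{c/2}\mathcal B$ still contains no nonzero integer point.
\end{proof}

The condition $c>0$ cannot be dropped. Take the Haar filters $h_0=(1,1)$ and $h_1=(1,-1)$, with gains $K_0=K_1=1/M$. Round every mask value to the nearest multiple of $2/M$, so that $\eps=1/M$. Then
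\[
z[2n]=x[2n]+\tfrac M2\tilde s_0[n],\qquad z[2n-1]=x[2n-1]+\tfrac M2(\tilde s_0[n]+2\tilde s_1[n]),
\]
and the added terms are integers of size $O(M)$. The value $z[-1]$ depends only on $\sigma_0,\sigma_1$. Let the plaintext samples be independent and uniform on the integers of $[-B,B]$. The first $n$ ciphertext pairs are then within $O(nM/B)$, in total variation, of a distribution that does not depend on $\lambda_0,\lambda_1$. For large $B$, no attack can learn the control parameters from them.

\section{Conclusion}\label{sec:end}

For integer plaintexts, the cryptosystem of \cite{LHT} can be broken without the known plaintext required in \cite{ALLA}. The attack takes polynomial time at high precision. It takes time $2^{\eta L}$, for any fixed $\eta>0$, as soon as the rounding error is smaller than the quantization step by any fixed power of $2^{-L}$. Neither longer words nor a different filter bank removes the weakness. Avoiding the periodic windows does not help either, since restricting the keys to a fixed set of positive measure multiplies the failure probability only by a constant.

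The results are asymptotic, and no experiments are reported. The lattices of Section~\ref{sec:low} are very large, and for 8-bit data the direct guess of Section~\ref{sec:leak} is much cheaper. Real-valued plaintexts are not covered. We do not know whether polynomial time can be reached for every $c>0$.

\end{document}
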